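\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathbb{C}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}{\Phi_*|\beta|}

\title{A short proof of the non-compact\\ Duistermaat-Heckman formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.} \emph{We derive the Duistermaat-Heckman type
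formula of Prato and Wu from the equivariant Darboux theorem and one application
of Stokes' theorem on a cylinder $M\times[0,S]$. Their formula for the
pushforward of the Liouville measure is obtained along the way.}}

\setcounter{section}{-1}
\section{Introduction}

Suppose that a torus $T$, with Lie algebra $\T$, acts on a $2n$-dimensional
symplectic manifold $(M,\omega)$ with moment map $\Phi\colon M\to\T^*$, and put
$\beta=\omega^n/((2\pi)^n n!)$.\footnote{The arXiv version of \cite{PW} prints
$(2\pi)^{2n}$ here. The constant used in its proof, and forced by the example
$M=\CO$, is $(2\pi)^n$.} For compact $M$, Duistermaat and Heckman \cite{DH}
computed the integral
\begin{equation}\label{Z}
\int_M e^{i\bra\Phi,\zeta\ket}\beta,\qquad \zeta\in\T^{\CO},
\end{equation}
from data at the fixed points. Guillemin, Lerman and Sternberg \cite{GLS} deduced
that the measure $\pf$ is a signed sum of measures carried by cones. Prato and Wu
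\cite{PW} extended both results to non-compact $M$, when some component of $\Phi$
is proper and bounded from below. Their main theorem evaluates (\ref{Z}) for
$\im\zeta$ in a certain open cone.

The proofs known to us are of two kinds. The first kind rests on localization in
equivariant cohomology. Prato and Wu reduce to circle actions and run the
argument of Berline and Vergne \cite{BV} on a sublevel set. This leaves a boundary
term, an integral over a reduced orbifold, which they control by the linear
variation theorem of \cite{DH}. Martens \cite[\S2]{M} describes a version that
uses symplectic cuts, and Paradan \cite{Pa} a general theory with distributional
coefficients. The second kind, developed by Karshon \cite{K}, by Guillemin,
Ginzburg and Karshon \cite[Chap.~4]{GGK} and by Harada and Karshon \cite{HK},
computes $\pf$ directly. It requires a non-compact cobordism between $M$ and
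the tangent spaces at the fixed points. One has to construct a proper moment map
on it, and then compare the resulting moment maps on the tangent spaces with the
linear ones.

In this note we give a proof that needs neither construction. Fix a compactly
supported test function $f$ on $\T^*$, and replace $\omega$ by
$\omega+s\,d\lambda$, where $\lambda$ is metrically dual to a generating vector
field of the action. The integral of $f$ does not change. We take the metric to be flat on
Darboux balls around the fixed points. Then, at a \emph{finite} value of $s$
depending on $f$, the integrand is supported in these balls, and the integral over
each ball is \emph{exactly} the term we are looking for. Thus there is no boundary
term to estimate and no limit to take at the fixed points. Equivariant cohomology,
reduced spaces, Morse theory, Fourier inversion and analytic continuation do not
appear, and the compact case is not assumed.

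The ingredients are not new. The deformation goes back to Bismut \cite{B} and
Witten \cite{Wi}, and Woodward \cite[\S3.1]{Wo} applies it to Duistermaat-Heckman
distributions. Lemma~\ref{stokes} is a form of the invariance statement found
there. It is also the simplest case of the cobordism invariance of $\pf$, which
\cite{HK} attributes to Guillemin and Sternberg. The idea of pushing everything but
the fixed points to infinity is that of \cite{K}. What we add, and have not found
in the literature, is the exact evaluation at finite $s$, one test function at a
time.

Section 1 contains the hypotheses and the local model. In Section 2 we state the
theorem of Prato and Wu (Theorem~\ref{torus}) and deduce it from the formula for
$\pf$ (Theorem~\ref{measure}). The latter is proved in Section 3, which does not
depend on Section 2.

\section{Preliminaries}

From now on $M$ is connected and is oriented by $\omega^n$, and $F$ is the set of
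$T$-fixed points. A vector $\eta\in\T$ generates a vector field $\eta_M$. We write
$\Phi_\eta=\bra\Phi,\eta\ket$, with the sign convention
$d\Phi_\eta=-\iota(\eta_M)\omega$.

\subsection{The moment map at infinity}

Our hypothesis is that of \cite{PW}.

\begin{assume}\label{finite}
The set $F$ is finite, and for some $\xi_0\in\T$ the function $\Phi_{\xi_0}$ is
proper and not surjective.
\end{assume}

The image of $\Phi_{\xi_0}$ is an interval other than $\R$, so after a change of
sign we may suppose that it is bounded from below. Then $\Phi$ is proper and the
sets $M^a=\{\Phi_{\xi_0}\le a\}$ are compact.

The cone in the theorem is defined as follows. By Prato's convexity theorem
\cite[Theorem 1.4]{P}, for a large regular value $a$ the closure $\PP$ of
$\Phi(M\setminus M^a)$ is a polyhedral set containing no line. Write it as
$\PP=\{\mu:\bra\mu,\nu_k\ket\ge c_k,\ k=1,\dots,l\}$. Its asymptotic cone and the
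dual of that cone are
\[
\C=\{\mu:\bra\mu,\nu_k\ket\ge0,\ k=1,\dots,l\},\qquad
\C'=\{\xi\in\T:\bra\C,\xi\ket\ge0\}.
\]
The convexity theorem serves only to make this definition. We need just one
property of $\C'$.

\begin{prop}\label{cone}
If $\xi\in\Int\C'$, then $\{\Phi_\xi\le c\}$ is compact for every $c\in\R$.
\end{prop}

\begin{proof}
Since $\Phi$ is proper and $M^a$ is compact, it suffices to show that
$\{\mu\in\PP:\bra\mu,\xi\ket\le c\}$ is bounded. If not, it contains a sequence
$\mu_m\to\infty$ such that $\mu_m/|\mu_m|$ tends to a unit vector $u$. Dividing the
defining inequalities by $|\mu_m|$ gives $u\in\C$ and $\bra u,\xi\ket\le0$. This is
impossible, because a non-zero linear function that is non-negative on $\C'$ is
positive on $\Int\C'$.
\end{proof}

\subsection{The moment map near a fixed point}

We use the equivariant Darboux theorem \cite[\S22]{GS} in the following form. Each
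$p\in F$ has an invariant neighborhood that is equivariantly symplectomorphic to a
ball about $0$ in $(\CO^n,\sum dx_j\wedge dy_j)$, on which $\exp\eta$ multiplies
$z_j$ by $e^{i\alpha_j^p(\eta)}$. The $\alpha_j^p\in\T^*$ are the isotropy weights
at $p$; they are non-zero because $p$ is isolated in $F$. In polar coordinates
$z_j=\sqrt{2\rho_j}\,e^{i\theta_j}$,
\begin{equation}\label{model}
\omega=\sum_j d\rho_j\wedge d\theta_j,\qquad
\eta_M=\sum_j\alpha_j^p(\eta)\frac{\partial}{\partial\theta_j},\qquad
\Phi=\Phi(p)+\sum_j\rho_j\alpha_j^p .
\end{equation}

Call $\xi\in\T$ \emph{generic} if $\exp(\R\xi)$ is dense in $T$. Generic vectors are
dense in $\T$ by Kronecker's theorem. If $\xi$ is generic, then $\xi_M$ vanishes
exactly on $F$, and so $\alpha_j^p(\xi)\ne0$ for all $p$ and $j$. Given such a
$\xi$, put
\[
\gamma_j^p=\sign(\alpha_j^p(\xi))\,\alpha_j^p,\qquad
\epsilon(p)=\prod_{j=1}^n\sign\alpha_j^p(\xi),
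\]
and define a positive measure $m_p$ on $\T^*$ by
\[
\int f\,dm_p=\int_{[0,\infty)^n}
f\Big(\Phi(p)+\sum_j t_j\gamma_j^p\Big)\,dt_1\cdots dt_n .
\]
It is finite on compact sets, since $\gamma_j^p(\xi)>0$. If $\im\zeta=\xi$, then
$\int_0^\infty e^{it\gamma_j^p(\zeta)}dt$ converges absolutely to
$i/\gamma_j^p(\zeta)$. Hence $e^{i\bra\cdot,\zeta\ket}$ is $m_p$-integrable, and
\begin{equation}\label{laplace}
\epsilon(p)\int e^{i\bra\mu,\zeta\ket}\,dm_p(\mu)
=i^n\,\frac{e^{i\bra\Phi(p),\zeta\ket}}{\prod_{j=1}^n\alpha_j^p(\zeta)} .
\end{equation}

\section{The Duistermaat-Heckman type formula}

\begin{defn}
A vector $\zeta\in\T^{\CO}$ is \emph{regular} if none of the numbers
$\alpha_j^p(\zeta)$ is zero.
\end{defn}

\begin{thm}[{\cite[Theorem 2.2]{PW}}]\label{torus}
Suppose that Assumption~\ref{finite} holds and that $\im\zeta\in\Int\C'$. Then the
integral {\rm(\ref{Z})} converges absolutely, and if $\zeta$ is regular,
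\begin{equation}\label{main}
\int_M e^{i\bra\Phi,\zeta\ket}\beta
=i^n\sum_{p\in F}\frac{e^{i\bra\Phi(p),\zeta\ket}}{\prod_{j=1}^n\alpha_j^p(\zeta)} .
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $\xi=\im\zeta$ is generic. Theorem~\ref{measure} below gives
$\pf=\sum\epsilon(p)\,m_p$. In particular $\pf\le\sum m_p$, so
$e^{i\bra\cdot,\zeta\ket}$ is integrable for $\pf$. Summing (\ref{laplace}) over
$F$ gives (\ref{main}).

In general, perturb the vertices of a small simplex around $\im\zeta$ to get generic
$\xi_1,\dots,\xi_N\in\Int\C'$ whose convex hull is a neighborhood of $\im\zeta$. For
$\eta$ in this hull we have $e^{-\Phi_\eta}\le\sum_k e^{-\Phi_{\xi_k}}$, which is
integrable by the first case. So (\ref{Z}) converges absolutely, and is continuous,
near $\zeta$. The right side of (\ref{main}) is continuous at a regular $\zeta$, and
the two sides agree on the dense set where the imaginary part is generic.
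\end{proof}

\section{The Duistermaat-Heckman measure}

\begin{thm}[{\cite[Theorem 3.2]{PW}}]\label{measure}
Suppose that Assumption~\ref{finite} holds, and let $\xi\in\Int\C'$ be generic. Then
\begin{equation}\label{gls}
\pf=\sum_{p\in F}\epsilon(p)\,m_p .
\end{equation}
\end{thm}

The right side depends on $\xi$ only through the signs of the $\alpha_j^p(\xi)$. So
(\ref{gls}) also holds for every regular $\xi\in\C'$, as it is stated in \cite{PW}.

For a $T$-invariant $1$-form $\lambda$ and $s\in\R$, define a $2$-form $\omega_s$,
possibly degenerate, and a map $\Phi^s\colon M\to\T^*$ by
\[
\omega_s=\omega+s\,d\lambda,\qquad
\Phi^s_\eta=\Phi_\eta+s\,\lambda(\eta_M)\quad(\eta\in\T).
\]

\begin{proof}[Proof of Theorem~\ref{measure}]
Take disjoint Darboux balls $\{\sum\rho_j<2r\}$ around the points $p\in F$, and let
$U_p$ be the smaller balls $\{\sum\rho_j<r\}$. Choose a Riemannian metric $g$ that
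is Euclidean on each $U_p$. Averaging over $T$ makes it invariant without changing
it there. The invariant $1$-form $\lambda=\frac12 g(\xi_M,\cdot)$ satisfies
$\lambda(\xi_M)>0$ off $F$. On $U_p$, with $a_j=\alpha_j^p(\xi)$, we have
$\lambda=\sum a_j\rho_j\,d\theta_j$, so by (\ref{model})
\begin{equation}\label{local}
\omega_s=\sum_j(1+sa_j)\,d\rho_j\wedge d\theta_j,\qquad
\Phi^s=\Phi(p)+\sum_j(1+sa_j)\rho_j\,\alpha_j^p .
\end{equation}

Let $f\in C_c^\infty(\T^*)$, and choose $c$ such that $f(\mu)=0$ whenever
$\bra\mu,\xi\ket\ge c$. For $s\ge0$ we have $\Phi^s_\xi\ge\Phi_\xi$. Hence all the
functions $f(\Phi^s)$, $s\ge0$, vanish outside $K=\{\Phi_\xi\le c\}$, which is
compact by Proposition~\ref{cone}. Now fix $S>0$ so large that
\begin{itemize}
\item[(a)] $\Phi_\xi+S\lambda(\xi_M)\ge c$ on $K\setminus\bigcup U_p$;
\item[(b)] $r\,a_j(1+Sa_j)>|c-\Phi_\xi(p)|$ for all $p$ and $j$.
\end{itemize}
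This is possible because $\lambda(\xi_M)$ is positive on the compact set in (a), and
because $a_j^2>0$.

By (a), $f(\Phi^S)$ vanishes outside $\bigcup U_p$. By (b), $1+Sa_j$ has the sign of
$a_j$. Also by (b), the expression for $\Phi^S$ in (\ref{local}) has $\xi$-component
greater than $c$ wherever $\sum\rho_j\ge r$, so the integral of
$f(\Phi^S)\,\omega_S^n$ over $U_p$ may be extended to all of $\CO^n$. We apply
Lemma~\ref{stokes} below, integrate out the angles $\theta_j$, and substitute
$t_j=|1+Sa_j|\,\rho_j$:
\begin{align*}
\int_M f(\Phi)\,\beta
&=\sum_{p\in F}\int_{U_p}f(\Phi^S)\,\frac{\omega_S^n}{(2\pi)^n n!}\\
&=\sum_{p\in F}\ \prod_j(1+Sa_j)\int_{[0,\infty)^n}
f\Big(\Phi(p)+\sum_j(1+Sa_j)\rho_j\,\alpha_j^p\Big)\,d\rho_1\cdots d\rho_n\\
&=\sum_{p\in F}\epsilon(p)\int f\,dm_p .
\end{align*}
All the measures in (\ref{gls}) are finite on compact sets, and $f$ was arbitrary,
so (\ref{gls}) follows.
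\end{proof}

\begin{lemma}\label{stokes}
Let $\lambda$ be a $T$-invariant $1$-form and let $f\in C^\infty(\T^*)$. If the
functions $f(\Phi^s)$, $0\le s\le S$, all vanish outside one compact subset of $M$,
then
\[
\int_M f(\Phi)\,\omega^n=\int_M f(\Phi^S)\,\omega_S^n .
\]
\end{lemma}

\begin{proof}
On $M\times[0,S]$ put $\Omega=\omega+d(s\lambda)$ and $\Psi(x,s)=\Phi^s(x)$. The form
$s\lambda$ is invariant, so Cartan's formula gives
$d\Psi_\eta=-\iota(\eta_M)\Omega$. Since the dimension is $2n+1$, we have
$\Omega^{n+1}=0$, and contracting with $\eta_M$ gives $d\Psi_\eta\wedge\Omega^n=0$
for every $\eta\in\T$. By the chain rule, the compactly supported form
$f(\Psi)\,\Omega^n$ is therefore closed. Its pullback to $M\times\{s\}$ is
$f(\Phi^s)\,\omega_s^n$, and Stokes' theorem gives the result.
\end{proof}

Non-compactness was never used, and the rotation of a sphere shows where the signs
come from. Let $\Phi$ be the height, with values in $[0,1]$. For large $S$ the
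function $\Phi^S$ starts from $0$ at the south pole, climbs past the support of $f$,
and comes back down to $1$ at the north pole. As far as $f$ can tell, the ascent
contributes Lebesgue measure on $[0,\infty)$ and the descent subtracts Lebesgue
measure on $[1,\infty)$.

As in the theorem of Prato and Wu, we have taken $F$ to be finite. The extension to
fixed submanifolds, which they indicate in a remark, is not treated here.

\end{document}
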